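\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{tw}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\numberwithin{equation}{section}

\newcommand{\iab}{\int_a^b}
\newcommand{\ddt}{\frac{d}{dt}}

\title{\bf Time-asymptotics of a heated string\\
without pointwise bounds of the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bies and Cie\'slak that a heated string
comes to rest and that its temperature tends to the constant prescribed by the
initial energy. Earlier proofs first confine the temperature between two
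positive constants, uniformly in time. We show that neither bound is needed.
The argument has three steps. First, the energy and the entropy production
control the variance of the temperature. Second, one test function in the wave
equation shows that the mechanical energy is integrable in time. Hence the
squared distance $Y$ to the equilibrium is integrable as well. Third, $Y$
satisfies $Y'\le CY$, and so it tends to zero. No iteration, higher-order
estimate or compactness argument is involved.
\end{abstract}

\noindent{\bf Keywords}: 1D thermoelasticity, convergence to equilibrium,
entropy production, multiplier method

\medskip
\noindent\emph{Mathematics Subject Classification (2020): 35B40, 35Q74, 74F05}

\section{Introduction}

We are concerned with the long-time behavior of a thermoelastic string whose
ends are clamped and insulated. Its displacement $u$ and its temperature
$\theta>0$ obey
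\begin{equation}\label{eq}
\begin{cases}
u_{tt}-u_{xx}=\mu\theta_x&\text{in }(0,\infty)\times(a,b),\\
\theta_t-\theta_{xx}=\mu\theta u_{tx}&\text{in }(0,\infty)\times(a,b),\\
u=\theta_x=0&\text{on }(0,\infty)\times\{a,b\},\\
u(0,\cdot)=u_0,\quad u_t(0,\cdot)=v_0,\quad\theta(0,\cdot)=\theta_0,
\end{cases}
\end{equation}
where $\mu$ is the coupling constant.

The stability theory of one-dimensional nonlinear thermoelasticity near an
equilibrium goes back to Slemrod \cite{Sl}. For the linear equations, Mu\~noz
Rivera \cite{MR} derived exponential decay by an energy method. Large data in
\eqref{eq} were treated by Bies and Cie\'slak, who constructed unique global
solutions in \cite{BC1} and proved their convergence in \cite{BC2}. The latter
proof consists of two Moser iterations, which bound $\theta$ from above and from
below, a higher-order estimate based on the Fisher information, and a study of
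$\omega$-limit sets. An exponential rate was then found by Cie\'slak, Jendrej
and Stinner \cite{CJS}. Bies and Fuest \cite{BF} extended the convergence to
nonlinear conductivities and thermal stresses, again by Moser iteration and
compactness. For rough data, Winkler \cite{W} proved that $u$ and $\theta$
stabilize in $L^\infty$.

The work closest to ours is the recent paper \cite{BC3} of Bies and Cie\'slak.
It replaces compactness by a Lyapunov functional and yields exponential decay,
even for rough data. Its starting point, however, is still the time-independent
bound $0<c\le\theta\le C$, which is imported from Winkler's existence theory,
see \cite[Theorem 2.1]{BC3}.

Our aim is a direct proof, free of such bounds, of the main result of
\cite{BC2}.

\begin{tw}\label{main}
Let $\mu\ne0$ and let $(u,\theta)$ be a solution of \eqref{eq} in the sense of
Definition \ref{sol}. Then, as $t\to\infty$,
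\[
u(t,\cdot)\to0\ \text{ in }H^1_0(a,b),\qquad
u_t(t,\cdot)\to0\ \text{ in }L^2(a,b),\qquad
\theta(t,\cdot)\to\theta_\infty\ \text{ in }L^2(a,b),
\]
where
\[
\theta_\infty:=\frac{E}{b-a},\qquad
E:=\frac12\iab v_0^2\,dx+\frac12\iab u_{0,x}^2\,dx+\iab\theta_0\,dx .
\]
\end{tw}

The assumption $\mu\neq0$ is tacit in \cite{BC2}. It is necessary, since for
$\mu=0$ the string keeps its mechanical energy.

Let us describe the method and its sources. We consider the quantity
\begin{equation}\label{Y}
Y(t):=\iab\left(u_t^2+u_x^2+(\theta-\theta_\infty)^2\right)dx
\end{equation}
and prove two facts about it,
\[
\int_0^\infty Y\,dt<\infty\qquad\text{and}\qquad Y'\le CY.
\]
Together they force $Y\to0$. In Section \ref{prel} we derive the well-known
balances of energy and entropy. Section \ref{est} gives the first fact. The
multiplier identity used there is not new: it is a linear combination of the
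two identities in \cite[Lemma 6.2]{BC3}. Our point is that its error terms can
be estimated with no pointwise bound of $\theta$, thanks to Lemma \ref{var}.
That lemma rests on a device familiar from viscous gas dynamics (see, for
instance, \cite{AKM}), namely estimating the oscillation of $\sqrt\theta$ by the
heat content and the entropy production. Section \ref{inf} gives the second
fact. It comes from the $L^2$ estimate which opens the iteration in \cite{BC2};
we keep the factor $\|u_t\|_{L^2}$, which is absorbed into a constant there.
Since $Y$ need not decay monotonically in this scheme, we do not have to build
a Lyapunov functional and compare it with a norm. These two observations
remove the Moser iterations, and the remaining proof is given below in full.

\section{Preliminaries}\label{prel}

In this section we fix the class of solutions, which is that of \cite{BC2}, and
derive the two principles of thermodynamics for it.

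\begin{defi}\label{sol}
Let $u_0\in H^2(a,b)\cap H^1_0(a,b)$, $v_0\in H^1_0(a,b)$ and
$\theta_0\in H^1(a,b)$ with $\min\theta_0>0$. A pair $(u,\theta)$ is a solution
of \eqref{eq} if, for every $T>0$,
\begin{align*}
u&\in L^\infty(0,T;H^2(a,b))\cap W^{1,\infty}(0,T;H^1_0(a,b))
   \cap W^{2,\infty}(0,T;L^2(a,b)),\\
\theta&\in L^\infty(0,T;H^1(a,b))\cap H^1(0,T;L^2(a,b)),
\end{align*}
the initial values are attained, the wave equation holds almost everywhere,
and for almost all $t>0$
\begin{equation}\label{weak}
\iab\theta_t\psi\,dx+\iab\theta_x\psi_x\,dx=\mu\iab\theta u_{tx}\psi\,dx
\qquad\text{for all }\psi\in H^1(a,b).
\end{equation}
\end{defi}

By \cite{BC1}, for all such data there is exactly one solution, and its
temperature is positive: for each $T>0$ there is $m_T>0$ with $\theta\ge m_T$ on
$[0,T]\times[a,b]$. This serves only to define $\tau:=\log\theta$. The number
$m_T$ enters none of our estimates.

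\begin{rem}\label{reg}
The regularity in Definition \ref{sol} makes $\theta$ continuous on
$[0,T]\times[a,b]$. Since $\theta_t$ and $\theta u_{tx}$ are square integrable,
\eqref{weak} shows that $\theta\in L^2(0,T;H^2(a,b))$, that $\theta_x=0$ at $a$
and $b$, and that the heat equation holds almost everywhere. Dividing it by
$\theta$, we get
\begin{equation}\label{tau}
\tau_t=\tau_{xx}+\tau_x^2+\mu u_{tx},\qquad \tau_x(t,a)=\tau_x(t,b)=0 .
\end{equation}
Moreover, $u_t$, $u_x$, $\theta$ and $\tau$ belong to $H^1(0,T;L^2(a,b))$.
Hence all the functionals differentiated below are locally absolutely
continuous on $[0,\infty)$, and the product rule applies to them. Relations
involving their derivatives are meant for almost all $t$.
\end{rem}

We write $\ell:=b-a$, denote the norm of $L^2(a,b)$ by $\|\cdot\|$, and put
$\bar f:=\ell^{-1}\iab f\,dx$. The mechanical energy, the entropy production
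and the initial entropy are
\[
M(t):=\tfrac12\|u_t\|^2+\tfrac12\|u_x\|^2,\qquad
D(t):=\|\tau_x\|^2,\qquad
S_0:=\iab\log\theta_0\,dx .
\]
The letter $C$ stands for positive constants depending only on $\mu$, $\ell$,
$E$ and $S_0$.

\begin{prop}\label{laws}
We have
\begin{gather}
M'=\mu\iab\theta_xu_t\,dx,\qquad M+\iab\theta\,dx=E,\label{energy}\\
\ddt\iab\tau\,dx=D,\qquad
\iab|\tau(t,x)|\,dx+\int_0^tD\,ds\le 2E-S_0.\label{entropy}
\end{gather}
In particular, $M\le E$, $\iab\theta\,dx\le E$ and $D\in L^1(0,\infty)$.
\end{prop}

\begin{proof}
Multiplying the wave equation by $u_t$ gives the formula for $M'$. Taking
$\psi=1$ in \eqref{weak} gives
$\ddt\iab\theta\,dx=-\mu\iab\theta_xu_t\,dx=-M'$, so \eqref{energy} holds.
Integrating \eqref{tau} over $(a,b)$ yields the identity in \eqref{entropy}.
Thus $\iab\tau\,dx=S_0+\int_0^tD\,ds$, and the inequality in \eqref{entropy}
follows from $|\tau|+\tau\le2\theta$.
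\end{proof}

\section{Time-independent estimates}\label{est}

Here we show that the fluctuation of the temperature, and then the mechanical
energy, inherit the integrability of $D$. The first lemma is what replaces the
upper bound of $\theta$.

\begin{lem}\label{var}
We have $\|\tau-\bar\tau\|\le\ell\sqrt D$ and $\|\theta-\bar\theta\|\le E\sqrt D$.
\end{lem}

\begin{proof}
The first claim follows from
$|\tau-\bar\tau|\le\iab|\tau_x|\,dx\le\sqrt{\ell D}$. For the second, fix $t$
and let $m:=\min\theta(t,\cdot)$. As $2(\sqrt\theta)_x=\sqrt\theta\,\tau_x$,
\[
0\le\theta-m\le2\sqrt\theta\,\big(\sqrt\theta-\sqrt m\big)
\le\sqrt\theta\iab\sqrt\theta\,|\tau_x|\,dx\le\sqrt{\theta ED}.
\]
The mean is the constant closest to $\theta$ in $L^2(a,b)$, so
$\|\theta-\bar\theta\|^2\le\|\theta-m\|^2\le E^2D$.
\end{proof}

Next, we pass from the heat to the string. This is the only place where
$\mu\neq0$ matters.

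\begin{prop}\label{mech}
We have $\int_0^\infty M\,dt\le C$.
\end{prop}

\begin{proof}
Let
\[
\Phi(t,x):=\int_a^x\big(\tau(t,y)-\bar\tau(t)\big)\,dy-\frac\mu2\,u(t,x),
\qquad K(t):=\iab u_t\Phi\,dx .
\]
The function $\Phi$ vanishes at $a$ and $b$. By Proposition \ref{laws},
$|\Phi|\le C$, and hence $|K|\le C$. Integrating \eqref{tau} over $(a,x)$ and
using $\bar\tau'=D/\ell$, we find
\[
\Phi_t=\frac\mu2u_t+\tau_x+R,\qquad\text{where}\quad
R:=\int_a^x\tau_x^2(t,y)\,dy-\frac{x-a}{\ell}D .
\]
Both terms of $R$ lie in $[0,D]$, so $|R|\le D$. The wave equation reads
$u_{tt}=\big(u_x+\mu(\theta-\bar\theta)\big)_x$. Therefore
\begin{align*}
K'&=\iab u_t\Big(\frac\mu2u_t+\tau_x+R\Big)dx
 -\iab\big(u_x+\mu(\theta-\bar\theta)\big)
      \Big(\tau-\bar\tau-\frac\mu2u_x\Big)dx\\
&=\mu M+\iab u_t\tau_x\,dx
 +\iab u_x\Big(\frac{\mu^2}2(\theta-\bar\theta)-(\tau-\bar\tau)\Big)dx\\
&\qquad+\iab u_tR\,dx-\mu\iab(\theta-\bar\theta)(\tau-\bar\tau)\,dx .
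\end{align*}
By the Cauchy--Schwarz inequality and Lemma \ref{var}, the first two integrals
after $\mu M$ are at most $C\sqrt{MD}$ in modulus. The last two are at most
$CD$ in modulus, since $\|u_t\|^2\le2E$. Dividing by $\mu$ and using
$C\sqrt{MD}\le\frac12M+\frac12C^2D$, we obtain
\begin{equation}\label{MK}
M\le\frac2\mu K'+CD .
\end{equation}
It remains to integrate in time, as $|K|\le C$ and $\int_0^\infty D\,dt\le C$.
\end{proof}

\section{The string and its temperature at infinity}\label{inf}

To turn integrability into convergence, we must exclude short peaks of the
function $Y$ from \eqref{Y}. The following lemma does so.

\begin{lem}\label{growth}
We have $Y'\le CY$.
\end{lem}

\begin{proof}
We take $\psi=\theta-\theta_\infty$ in \eqref{weak}, integrate by parts on the
right-hand side, and add the formula for $M'$. This gives
\begin{equation}\label{dY}
\frac12Y'+\|\theta_x\|^2=\mu\iab(1+\theta_\infty-2\theta)\,\theta_xu_t\,dx
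\le C\big(1+\max_x\theta\big)\|\theta_x\|\,\|u_t\| .
\end{equation}
Since $\min_x\theta\le\bar\theta\le\theta_\infty$,
\[
\max_x\theta^{3/2}\le\theta_\infty^{3/2}+\frac32\iab\sqrt\theta\,|\theta_x|\,dx
\le\theta_\infty^{3/2}+\frac32\sqrt E\,\|\theta_x\| .
\]
By Young's inequality, the right-hand side of \eqref{dY} is thus at most
\[
C\big(\|\theta_x\|+\|\theta_x\|^{5/3}\big)\|u_t\|
\le\|\theta_x\|^2+C\big(\|u_t\|^2+\|u_t\|^6\big).
\]
As $\|u_t\|^2\le2E$, we conclude that $Y'\le C\|u_t\|^2\le CY$.
\end{proof}

We can now prove the main result.

\begin{proof}[The proof of Theorem \ref{main}]
By \eqref{energy}, $\theta_\infty-\bar\theta=M/\ell$. Hence Lemma \ref{var} and
$M\le E$ give
\begin{equation}\label{YMD}
Y=2M+\|\theta-\bar\theta\|^2+\frac{M^2}{\ell}\le C(M+D).
\end{equation}
By Propositions \ref{laws} and \ref{mech}, $Y\in L^1(0,\infty)$. For
$0\le t-1\le s\le t$, Lemma \ref{growth} yields $Y(t)\le e^CY(s)$. Integrating
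over $s$, we get
\begin{equation}\label{window}
Y(t)\le e^C\int_{t-1}^tY(s)\,ds\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}
Since $\|u_x\|$ is an equivalent norm of $u$ in $H^1_0(a,b)$, all three
convergences follow.
\end{proof}

We close with a by-product, which is not needed for Theorem \ref{main}. The
exponential decay known from \cite{CJS,BC3} also requires no pointwise bounds,
and its constants depend on the data only through the energy and the entropy.
The use of the geometric mean of $\theta$ is borrowed from \cite{BC3}, and the
integral inequality is a standard tool in stabilization theory, see \cite{Ko}.

\begin{cor}
There are $C,\gamma>0$, depending only on $\mu$, $\ell$, $E$ and $S_0$, such
that $Y(t)\le Ce^{-\gamma t}$ for all $t\ge1$.
\end{cor}

\begin{proof}
Put $g:=e^{\bar\tau}$. By \eqref{entropy}, $g\ge e^{S_0/\ell}$. Since
$g=\theta e^{\bar\tau-\tau}\ge\theta(1+\bar\tau-\tau)$, Lemma \ref{var} gives
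\[
\iab(\theta-g)\,dx\le\iab\theta(\tau-\bar\tau)\,dx
=\iab(\theta-\bar\theta)(\tau-\bar\tau)\,dx\le\ell ED .
\]
By Jensen's inequality, $\bar\tau\le\log\theta_\infty$ at all times. Using
\eqref{entropy}, $\log r\le r-1$ and \eqref{energy}, we get
\[
\int_t^\infty D\,ds\le\ell\log\frac{\theta_\infty}{g(t)}
\le\frac1{g(t)}\Big(M+\iab(\theta-g)\,dx\Big)\le C(M+D)(t).
\]
Next, $|K|\le\ell\|u_t\|\|\Phi_x\|\le C(M+D)$ by Lemma \ref{var}. Also
$K\to0$ at infinity, because $\Phi$ is bounded and $\|u_t\|\to0$. Integrating
\eqref{MK} over $(t,\infty)$, we see that $W(t):=\int_t^\infty(M+D)\,ds$
satisfies $W\le C(M+D)=-CW'$. As $W(0)\le C$, it follows that
$W(t)\le Ce^{-\gamma t}$. Finally, $Y(t)\le CW(t-1)$ by \eqref{YMD} and
\eqref{window}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} S.~N. Antontsev, A.~V. Kazhikhov, V.~N. Monakhov,
\emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids},
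North-Holland, Amsterdam, 1990.

\bibitem{BC1} P.~M. Bies, T. Cie\'slak, Global-in-time regular unique solutions
with positive temperature to one-dimensional thermoelasticity,
\emph{SIAM J. Math. Anal.} 55 (2023), 7024--7038.

\bibitem{BC2} P.~M. Bies, T. Cie\'slak, Time-asymptotics of a heated string,
arXiv:2405.04310 (2024).

\bibitem{BC3} P.~M. Bies, T. Cie\'slak, Exponential stabilization and spatial
sign changes in one-dimensional thermoelasticity, arXiv:2612.28534 (2026).

\bibitem{BF} P.~M. Bies, M. Fuest, Global regular solutions and their large-time
behaviour in one-dimensional thermoelasticity with temperature-dependent heat
conductivity and nonlinear thermal stress, arXiv:2612.16955 (2026).

\bibitem{CJS} T. Cie\'slak, J. Jendrej, C. Stinner, Rate of convergence to
equilibrium for the heated string, arXiv:2510.12759 (2025).

\bibitem{Ko} V. Komornik, \emph{Exact Controllability and Stabilization.
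The Multiplier Method}, Masson, Paris, 1994.

\bibitem{MR} J.~E. Mu\~noz Rivera, Energy decay rates in linear
thermoelasticity, \emph{Funkcial. Ekvac.} 35 (1992), 19--30.

\bibitem{Sl} M. Slemrod, Global existence, uniqueness, and asymptotic stability
of classical smooth solutions in one-dimensional non-linear thermoelasticity,
\emph{Arch. Rational Mech. Anal.} 76 (1981), 97--133.

\bibitem{W} M. Winkler, Large time stabilization of rough-data solutions in
one-dimensional nonlinear thermoelasticity, arXiv:2602.05962 (2026).

\end{thebibliography}

\end{document}
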